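\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Prob}[1]{\Pr\left[#1\right]}

\title{Extremal Subgraphs of Random Graphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brightwell, Panagiotou and Steger showed that, for some $c>0$ and all $p\ge n^{-c}$, the maximum triangle-free subgraphs of $G_{n,p}$ are all bipartite with probability tending to~1. We give a short proof of this theorem, with $c=1/30$, that quotes nothing beyond the inequalities of Chernoff and Hoeffding.

The main tool is a statement about cuts: however we choose $k$ disjoint pairs of vertices of $G_{n,p}$, contracting each pair to a single vertex lowers the size of the maximum cut by $\Omega(kp^2n)$.
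\end{abstract}

\section{Introduction}

The simplest way to rid a graph of its triangles is to keep only the edges of a cut. By Mantel's theorem~\cite{Man}, nothing better is possible in a complete graph, and one may ask whether the same is true of a typical graph.

Write $t(G)$ and $b(G)$ for the largest number of edges in a triangle-free and in a bipartite subgraph of $G$, respectively, so that $t(G)\ge b(G)$. Babai, Simonovits and Spencer~\cite{BSS} proved that $t(G_{n,p})=b(G_{n,p})$ a.a.s.\ (asymptotically almost surely) for $p\ge\frac12-\delta$, where $\delta$ is a positive constant. They asked whether $p$ could be as small as a negative power of $n$. Brightwell, Panagiotou and Steger~\cite{BPS} answered this with the following theorem, in which they obtained $c=1/250$.

\begin{theorem}\label{thm:main}
For some constant $c>0$, every $p=p(n)$ with $n^{-c}\le p\le1$ satisfies
\[
\lim_{n\to\infty}\Prob{\text{all maximum triangle-free subgraphs of $G_{n,p}$ are bipartite}}=1.
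\]
\end{theorem}

Their proof combines the sparse regularity lemma, an embedding lemma, a theorem on the near-uniqueness of maximum cuts, and the FKG inequality. DeMarco and Kahn~\cite{DK} found a shorter proof, which also reaches the optimal range $p\ge C\sqrt{(\log n)/n}$. It starts from the stability theorem for triangle-free subgraphs of random graphs (see~\cite{KLR}, and~\cite{DHK} for an easier proof). It then sorts the vertices and pairs that behave badly with respect to a cut into several types, and treats the bad and the good pairs by separate arguments. Later work extends the result to larger cliques~\cite{DK2} and other graphs~\cite{HS}, and determines the sharp threshold~\cite{HS,HSZ}.

In this paper we prove Theorem~\ref{thm:main} from first principles, with $c=1/30$. We assume no stability theorem, there are no exceptional vertices or pairs, and we never need to know that a cut is balanced. We do not recover the full range of~\cite{DK}, and we consider only triangles.

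To describe the strategy, let $T$ be a maximum triangle-free subgraph of $G=G_{n,p}$, and let $\Pi=(A,B)$ be a maximum cut of $T$. As in~\cite{BPS}, an edge of $T$ inside $A$ or inside $B$ is \emph{horizontal}, and an edge of $G$ across $\Pi$ that is not in $T$ is \emph{missing}. A horizontal edge $xy$ in $A$ forces a missing edge at each common neighbor of $x$ and $y$ in $B$, so it ought to cost more than it gains. The difficulty is that $\Pi$ depends on $G$: all common neighbors of $x$ and $y$ might lie in $A$, and there are too many bipartitions for a union bound.

We avoid this difficulty by contracting horizontal edges. A \emph{matching} will mean any set $M$ of disjoint pairs of vertices, adjacent or not. Its \emph{blocks} are its pairs, together with the single vertices that it does not cover. Let $G/M$ be the simple graph on the blocks in which two distinct blocks are adjacent when some edge of $G$ joins them. If $M$ consists of edges of $T$ inside $A$, then the contraction merges no two edges of $T$ across $\Pi$, because $T$ has no triangle. So $T$ has at most $b(G/M)$ edges across $\Pi$. This bound does not mention $\Pi$, and we can estimate it by a union bound over the matchings alone.

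\begin{theorem}\label{thm:contract}
Let $p\ge50\sqrt{(\log n)/n}$. Then a.a.s.\ every matching $M$ satisfies
\[
b(G_{n,p}/M)\le b(G_{n,p})-\frac{|M|\,p^2n}{160}.
\]
\end{theorem}

Given this, it is enough to show that every vertex lies in $o(p^2n)$ horizontal edges. That follows from a crude bound on the total number of horizontal edges, which we get by counting triangles and closed walks of length five.

Several of the ideas come from earlier work. Theorem~\ref{thm:contract} is closest to~\cite[Section~5]{DK}, where a largest cut from a restricted family is chosen before the edges that create certain common neighbors are exposed. We use the same deferred exposure; the contraction is what lets us drop all restrictions on the cut and treat all pairs alike. The triangle count in Lemma~\ref{lem:triangles} goes back to Goodman~\cite{Goo} and Frankl and R\"odl~\cite{FR}, and its relevance to stability is pointed out in~\cite{DHK,DK}. The proof of Lemma~\ref{lem:stability} is an instance of the ``random cones'' argument for coboundary expansion~\cite{Gro,KM,LM}. Playing missing edges off against horizontal degrees and horizontal matchings is the method of~\cite{BSS} and~\cite{BPS}.

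\medskip\noindent
{\bf Outline of the Paper.}
Section~\ref{sec:prelim} records two standard properties of $G_{n,p}$. In Section~\ref{sec:near} we deduce from them that large triangle-free subgraphs are almost bipartite. Sections~\ref{sec:cuts} and~\ref{sec:proof} contain the proofs of Theorems~\ref{thm:contract} and~\ref{thm:main}, respectively.

\section{Preliminaries \& Notation}\label{sec:prelim}

The vertex set of $G_{n,p}$ is $[n]=\{1,\dots,n\}$. Logarithms are natural, and $n$ is always sufficiently large. For a graph $G$, we write $e(G)$ for its number of edges, $e(G;X)$ for the number of edges inside a set $X$, and $e(G;X,Y)$ for the number between disjoint sets $X$ and $Y$. The neighborhood of a vertex $x$ is $\Gamma(G;x)$.

A bipartition $(A,B)$ is \emph{optimal} for $G$ if $e(G;A,B)=b(G)$. In an optimal bipartition, at least half of the edges at each vertex go across, since otherwise that vertex could be moved with a gain. In particular, $b(G)\ge e(G)/2$.

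We use the following inequalities of Hoeffding and Chernoff; see~\cite[Chapter~2]{JLR}.

\begin{lemma}\label{lem:tails}
Let $Z$ be a sum of $N\ge1$ independent $\{0,1\}$-valued random variables, and let $\mu=\mathbb E[Z]$. Then, for $s\ge0$,
\[
\Prob{|Z-\mu|\ge s}\le2e^{-2s^2/N}
\qquad\text{and}\qquad
\Prob{Z\le\mu/2}\le e^{-\mu/8}.
\]
\end{lemma}

\begin{proposition}\label{prop:typical}
For any $p=p(n)$, the graph $G=G_{n,p}$ a.a.s.\ has the following properties.
\begin{itemize}
\item[\rm(P1)] For every $S\subseteq[n]$ with $1\le|S|\le5$, the number of common neighbors of the vertices of $S$ differs from $p^{|S|}n$ by at most $\sqrt n\log n$.
\item[\rm(P2)] For every $X\subseteq[n]$, the number $e(G;X)$ differs from $p|X|^2/2$ by at most $2n^{3/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
The count in (P1) is binomial, with at most $n$ trials and mean within $5$ of $p^{|S|}n$. By Lemma~\ref{lem:tails}, each of the at most $n^5$ sets $S$ fails with probability at most $2e^{-\log^2n}$. The count in (P2) is binomial, with at most $n^2/2$ trials and mean within $n$ of $p|X|^2/2$. So each of the $2^n$ sets $X$ fails with probability at most $2e^{-4n}$.
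\end{proof}

For disjoint sets $X$ and $Y$, applying (P2) to $X\cup Y$, $X$ and $Y$ gives
\begin{equation}\label{eq:between}
e(G;X,Y)\ge p|X||Y|-6n^{3/2}.
\end{equation}

\section{Finding a Bipartition with Few Horizontal Edges}\label{sec:near}

Throughout this section $p\ge n^{-1/30}$, the graph $G$ is a fixed graph on $[n]$ satisfying (P1) and (P2), and $T$ is a triangle-free subgraph of $G$ with $e(T)\ge e(G)/2$.

Call a walk in $G$ \emph{odd} if an odd number of its steps are along edges of $T$, and \emph{even} otherwise. Since $T$ is triangle-free, a triangle of $G$ is odd exactly when it contains one edge of $T$. If $T$ were a cut of $G$, no closed walk would be odd. We first show that few triangles are odd, and then that this forces $T$ to be almost bipartite.

\begin{lemma}\label{lem:triangles}
The graph $G$ has at most $n^{5/2}\log n$ odd triangles.
\end{lemma}

\begin{proof}
Let $m=e(T)$; by (P2) we have $pn^2/4-n^{3/2}\le m\le n^2/2$. Let $t_i$ be the number of triangles of $G$ with exactly $i$ edges in $T$, so that $t_3=0$. Counting the triangles on each edge of $T$ by (P1), we get
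\[
t_1+2t_2\le mp^2n+\tfrac12n^{5/2}\log n.
\]
A triangle with two edges in $T$ corresponds to a vertex $x$ and an edge of $G$ inside $\Gamma(T;x)$. Hence (P2), the Cauchy--Schwarz inequality and the bounds on $m$ give
\[
2t_2\ge p\sum_{x}|\Gamma(T;x)|^2-4n^{5/2}
\ge\frac{4pm^2}{n}-4n^{5/2}
\ge mp^2n-6n^{5/2}.
\]
Subtracting, we find $t_1\le(\frac12\log n+6)n^{5/2}\le n^{5/2}\log n$.
\end{proof}

\begin{lemma}\label{lem:stability}
There is a bipartition $(A,B)$ of $[n]$ with
\[
e(T;A)+e(T;B)\le240\,p^{-9}n^{3/2}\log n.
\]
\end{lemma}

\begin{proof}
As $p^5n\ge n^{5/6}$, property (P1) shows that any two vertices have at least $p^2n/2$ common neighbors in $G$, and any five have at least $p^5n/2$, whether or not they are distinct.

A \emph{pentagon} is a closed walk of length five in $G$, written as a sequence $(v_0,\dots,v_4)$ with indices modulo $5$; vertices may repeat. Let $N$ be the number of odd pentagons, and $t_1$ the number of odd triangles. We count the pairs consisting of an odd pentagon and a common neighbor $w$ of its vertices. For such a pair, the five triangles $wv_iv_{i+1}$ together use each step of the pentagon once and each spoke $wv_i$ twice, so one of them is odd. There are $5$ choices for its index $i$, then $6t_1$ for the triple $(w,v_i,v_{i+1})$, and at most $n^3$ for the other three vertices. Therefore
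\begin{equation}\label{eq:pentagons}
N\cdot\frac{p^5n}{2}\le30\,t_1n^3.
\end{equation}

Fix a vertex $v$ at which at most $N/n$ odd pentagons start. For each $x\in[n]$, independently, choose a uniformly random common neighbor $u_x$ of $v$ and $x$ in $G$. Put $x$ in $A$ if the walk $v,u_x,x$ is even, and in $B$ if it is odd.

If an edge $xy$ of $T$ lies inside $A$ or inside $B$, then $(v,u_x,x,y,u_y)$ is an odd pentagon. On the other hand, any given pentagon $(v,a,x,y,a')$ has $x\ne y$, so the probability that $u_x=a$ and $u_y=a'$ is at most $(2/(p^2n))^2$. By~\eqref{eq:pentagons} and Lemma~\ref{lem:triangles},
\[
\mathbb E\big[e(T;A)+e(T;B)\big]
\le\frac Nn\cdot\frac{4}{p^4n^2}
\le\frac{240\,t_1}{p^9n}
\le240\,p^{-9}n^{3/2}\log n.
\]
Some choice of the vertices $u_x$ therefore gives the required bipartition.
\end{proof}

\section{On Optimal Bipartitions of Contracted Graphs}\label{sec:cuts}

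The idea is to reveal the contracted graph first and choose an optimal bipartition of it. Only afterwards do we reveal which of its edges come from more than one edge of $G_{n,p}$.

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Write $G=G_{n,p}$. By Lemma~\ref{lem:tails}, a.a.s.\ all degrees in $G$ are at least $p(n-1)/2$. Blocks have at most two vertices, so a vertex of degree $d$ has neighbors in at least $(d-1)/2$ blocks other than its own. Thus, a.a.s., all the graphs $G/M$ have minimum degree at least $pn/5$. Call $M$ \emph{bad} if $G/M$ has minimum degree at least $pn/5$ and the inequality of the theorem fails for $M$. It suffices to show that a.a.s.\ no matching is bad. The empty matching is never bad.

Fix a matching $M$ with $k\ge1$ pairs, and condition on $G/M=H$, where $H$ is any possible outcome with minimum degree at least $pn/5$. Choose an optimal bipartition $\Pi$ of $H$, depending only on $H$. Let $F$ be the set of edges of $H$ that go across $\Pi$ and have at least one end in $M$. Each of the $k$ blocks in $M$ has at least half of its edges across $\Pi$, and each edge has two ends, so
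\[
|F|\ge\frac12\cdot k\cdot\frac{pn}{10}=\frac{kpn}{20}.
\]

For a pair $f$ of distinct blocks, let $m_f$ be the number of edges of $G$ joining them, and set
\[
Z=|\{f\in F:m_f\ge2\}|.
\]
Placing each vertex on the side of its block turns $\Pi$ into a bipartition of $[n]$ with at least $b(H)+Z$ edges of $G$ across it. Hence
\begin{equation}\label{eq:lift}
b(G)\ge b(H)+Z.
\end{equation}

Before conditioning, the $m_f$ are independent, as they depend on disjoint sets of pairs of vertices. The condition $G/M=H$ only prescribes, for each $f$ separately, whether $m_f\ge1$. So the $m_f$ remain independent after conditioning. For $f\in F$ there are two or four possible edges between the two blocks, whence
\[
\Prob{m_f\ge2\mid m_f\ge1}\ge\frac{p^2}{4p}=\frac p4.
\]
Conditionally, then, $Z$ is a sum of independent indicators with mean at least $kp^2n/80$. By~\eqref{eq:lift}, $M$ can be bad only if $Z<kp^2n/160$, and by Lemma~\ref{lem:tails} this has conditional probability at most
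\[
e^{-kp^2n/640}\le n^{-3k}.
\]
The bound holds for every $H$ as above, so $\Prob{M\text{ is bad}}\le n^{-3k}$. There are at most $n^{2k}$ matchings with $k$ pairs, so the probability that some matching is bad is at most $\sum_{k\ge1}n^{-k}=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $n^{-1/30}\le p\le1$. The graph $G=G_{n,p}$ a.a.s.\ satisfies (P1), (P2) and the conclusion of Theorem~\ref{thm:contract}, and we assume that it does. Let $T$ be any maximum triangle-free subgraph of $G$, so that $e(T)\ge b(G)\ge e(G)/2$. Take a bipartition $(A,B)$ that is optimal for $T$, labeled so that $e(T;A)\ge e(T;B)$, and let $h=e(T;A)+e(T;B)$ be the number of horizontal edges. Then
\begin{equation}\label{eq:across}
e(T;A,B)=e(T)-h\ge b(G)-h.
\end{equation}
Since $e(G;A,B)\le b(G)$, at most $h$ edges are missing. Also, $(A,B)$ minimizes the number of horizontal edges, so Lemma~\ref{lem:stability} gives $h\le240\,p^{-9}n^{3/2}\log n$.

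We first bound the maximum degree $\Delta$ of the subgraph of $T$ induced by $A$. Let $x\in A$ attain it, and set $X=\Gamma(T;x)\cap A$ and $Y=\Gamma(T;x)\cap B$. By optimality, $|Y|\ge|X|=\Delta$. Every edge of $G$ between $X$ and $Y$ is missing, as $T$ is triangle-free. So~\eqref{eq:between} yields $p\Delta^2\le h+6n^{3/2}$, and hence
\begin{equation}\label{eq:degree}
\Big(\frac{\Delta}{p^2n}\Big)^2\le\frac{h+6n^{3/2}}{p^5n^2}
\le246\,p^{-14}n^{-1/2}\log n\le246\,n^{-1/30}\log n=o(1).
\end{equation}

Now let $M$ be a maximal matching among the edges of $T$ inside $A$. Its $2|M|$ vertices meet all of these edges, so
\begin{equation}\label{eq:cover}
h\le2e(T;A)\le4|M|\Delta.
\end{equation}
The blocks of $M$ contained in $A$ and those contained in $B$ form a bipartition of $G/M$, and each edge of $T$ between $A$ and $B$ gives an edge of $G/M$ across it. Two different edges can give the same edge of $G/M$ only if they are $yw$ and $zw$ with $yz\in M$ and $w\in B$. This is impossible, since $yzw$ would be a triangle in $T$. Thus $e(T;A,B)\le b(G/M)$. Combining this with Theorem~\ref{thm:contract}, \eqref{eq:across} and~\eqref{eq:cover}, we obtain
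\[
\frac{|M|\,p^2n}{160}\le b(G)-b(G/M)\le b(G)-e(T;A,B)\le h\le4|M|\Delta.
\]
By~\eqref{eq:degree} we have $4\Delta<p^2n/160$, so $M$ is empty. Hence $h=0$, and $T$ is bipartite. \qed

\end{document}
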